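# A Short Proof of Kostant's Branching Law for Subgroups Fixed by an Involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kostant's branching law for a symmetric subalgebra, by showing that his relations are exactly the singular vectors that generate the maximal submodule of a Verma module. The same argument covers spherical subalgebras and gives his noncompact analogue of the Borel–Weil theorem.

## 0. Introduction

**0.1.** Let $\theta$ be an involution of a complex semisimple Lie algebra $\mathfrak g$, with fixed subalgebra $\mathfrak k$. Choose a real form $\mathfrak g_o$ on which $\theta$ is a Cartan involution. Let $G$ be the corresponding connected subgroup of the simply connected complex group with Lie algebra $\mathfrak g$. Fix an Iwasawa decomposition $G=KAN$, and write $M$ for the centralizer of $A$ in $K$. Passing to complexified Lie algebras gives $\mathfrak m\subset\mathfrak k$ and $\mathfrak g=\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$.

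Fix a triangular decomposition $\mathfrak m=\mathfrak m_-+\mathfrak h_{\mathfrak m}+\mathfrak m_+$ and put
$$\mathfrak h=\mathfrak h_{\mathfrak m}+\mathfrak a,\qquad \mathfrak u=\mathfrak m_++\mathfrak n,\qquad \mathfrak b=\mathfrak h+\mathfrak u .$$
Then $\mathfrak h$ is a $\theta$-stable Cartan subalgebra, $\mathfrak b$ is a Borel subalgebra, and
$$\mathfrak k+\mathfrak b=\mathfrak g,\qquad \mathfrak k\cap\mathfrak b=\mathfrak h_{\mathfrak m}+\mathfrak m_+.\tag{0.1}$$

Let $\alpha_i$, $i\in I$, be the simple roots. For each $i$ take a standard triple $e_i,h_i,f_i$, with $e_i$ and $f_i$ root vectors for $\alpha_i$ and $-\alpha_i$. Its span $\mathfrak g_i$ is a copy of $\mathfrak{sl}_2$.

Throughout, $\lambda$ is a dominant integral weight, extended to $\mathfrak b$ by $\lambda|\mathfrak u=0$, and $n_i=\lambda(h_i)$. Let $V_\lambda$ be the irreducible $\mathfrak g$-module with highest weight vector $v_\lambda$ of weight $\lambda$. Let $L_\lambda(\mathfrak k)$ be the annihilator of $v_\lambda$ in $U(\mathfrak k)$.

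**0.2.** Divide $I$ into $I_{\mathfrak m}=\{i\mid e_i\in\mathfrak m_+\}$ and $I_{\mathfrak n}=\{i\mid e_i\in\mathfrak n\}$, and put $I_s=\{i\in I_{\mathfrak n}\mid\theta f_i\in\mathbb Ce_i\}$. Define elements of $\mathfrak k$ by
$$z_i=f_i\quad(i\in I_{\mathfrak m}),\qquad z_i=f_i+\theta f_i\quad(i\in I_{\mathfrak n}).$$
For $i\in I_s$, scale $f_i$ so that $(z_i,z_i)=(h_i,h_i)$ for the Killing form, and scale $e_i$ inversely. Put
$$q_{\lambda,i}(t)=\prod_{j=0}^{n_i}(t-n_i+2j)\quad(i\in I_s),\qquad q_{\lambda,i}(t)=t^{n_i+1}\quad(i\notin I_s).\tag{0.2}$$

The main result of [Ko] is the following theorem (Theorems 0.1 and 1.24 there). It is proved below as Theorems 1.4 and 2.1.

**Theorem 0.1 (Kostant).** *Let $y_1,\dots,y_k$ be a basis of $\mathfrak h_{\mathfrak m}$. The left ideal $L_\lambda(\mathfrak k)$ is generated by*
$$\mathcal G_\lambda=\{q_{\lambda,i}(z_i)\mid i\in I\}\ \cup\ \{y_j-\lambda(y_j)\mid 1\le j\le k\}\ \cup\ \{e_i\mid i\in I_{\mathfrak m}\}.$$
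*An irreducible $\mathfrak k$-module $Z$ occurs in $V_\lambda$ with multiplicity $\dim Z^{\mathcal G_\lambda}$, where $Z^{\mathcal G_\lambda}$ is the subspace killed by $\mathcal G_\lambda$.*

Theorem 2.1 also contains the second form of the law ([Ko], Theorems 0.5 and 2.3), in which only the relations with $i\in I_{\mathfrak n}$ remain.

**0.3.** Kostant starts from the presentation of $V_\lambda$ over the nilradical opposite to $\mathfrak u$, which he quotes from [PRV]. He shows that $q_{\lambda,i}(z_i)$ has leading term $f_i^{n_i+1}$ for the grading by height. He then lifts bases from leading terms and compares codimensions ([Ko], §§1.4–1.11).

We instead apply $q_{\lambda,i}(z_i)$ to the generator $w_\lambda$ of the Verma module. There the lower terms vanish:
$$q_{\lambda,i}(z_i)\,w_\lambda=f_i^{n_i+1}w_\lambda.\tag{0.3}$$
This vector spans a $\mathfrak b$-stable line, so it generates the same submodule over $\mathfrak k$ as over $\mathfrak g$. The theorem follows in a few lines.

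The ingredients have precedents.

- That $q_{\lambda,i}$ is a characteristic polynomial for $i\in I_s$ is Kostant's observation.
- The closest later work is by Watanabe [Wa], who gives presentations of a larger family of modules over quantum symmetric pair coideal subalgebras. He too compares relations inside an induced module, and a quantum identity of the form (0.3) appears in his §4.1. His treatment expands powers of the quantum $z_i$ using commutation relations that depend on the type of the simple root.
- Sherman ([S], §3) uses the equality $U(\mathfrak g)W=U(\mathfrak k)W$, for suitable subspaces $W$ of a parabolic Verma module, in the case where $Z$ is trivial.

What is offered here is the economy of the whole argument. One application of the Cayley–Hamilton theorem proves (0.3) for all simple roots at once. There are no leading-term filtrations, dimension counts or commutation relations between $f_i$ and $\theta f_i$. Beyond the setup above, we use only the Poincaré–Birkhoff–Witt (PBW) theorem, the representations of $\mathfrak{sl}_2$, and the eigenvalue of the Casimir element. In particular, the presentation of $V_\lambda$ as a $\mathfrak g$-module is proved rather than quoted. The complete argument for $L_\lambda(\mathfrak k)$ is §1.

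**0.4.** The involution serves only to make the $z_i$ explicit. Theorem 2.2 gives generators of the annihilator for any subalgebra $\mathfrak s$ with $\mathfrak s+\mathfrak b=\mathfrak g$. In §3 we deduce the noncompact Borel–Weil theorem ([Ko], Theorem 0.8). Kostant's other applications, to the components of $M$ and to the Cartan–Helgason theorem, are not reproved here.

## 1. The Verma module and the left ideal $L_\lambda(\mathfrak k)$

**1.1.** Let $W_\lambda=U(\mathfrak g)\otimes_{U(\mathfrak b)}\mathbb C_\lambda$ be the Verma module, with generator $w_\lambda=1\otimes1$. Let $p:W_\lambda\to V_\lambda$ be the $\mathfrak g$-map with $p(w_\lambda)=v_\lambda$. Put
$$J_0=\sum_{x\in\mathfrak k\cap\mathfrak b}U(\mathfrak k)\,(x-\lambda(x)).$$
The first lemma is a standard property of induced modules.

**Lemma 1.1.** *One has $U(\mathfrak g)=U(\mathfrak k)U(\mathfrak b)$, and the annihilator of $w_\lambda$ in $U(\mathfrak k)$ is $J_0$.*

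**Proof.** Choose an ordered basis of a complement to $\mathfrak k\cap\mathfrak b$ in $\mathfrak k$. Since $\mathfrak k+\mathfrak b=\mathfrak g$, it also spans a complement to $\mathfrak b$ in $\mathfrak g$. Let $P\subset U(\mathfrak k)$ be the span of the ordered monomials in this basis.

PBW for $\mathfrak g$ gives $U(\mathfrak g)=P\otimes U(\mathfrak b)$. This proves the first assertion and shows that $u\mapsto uw_\lambda$ is injective on $P$. PBW for $\mathfrak k$ gives $U(\mathfrak k)=P\,U(\mathfrak k\cap\mathfrak b)=P+J_0$. As $J_0w_\lambda=0$, the second assertion follows. QED

**1.2.** Let $\mathfrak u_i$ be the sum of the root spaces for the positive roots other than $\alpha_i$. Put $c_i=1$ for $i\in I_s$ and $c_i=0$ otherwise. Then
$$z_i\in f_i+c_ie_i+\mathfrak u_i\qquad(i\in I).\tag{1}$$

This is clear for $i\in I_{\mathfrak m}$. For $i\in I_{\mathfrak n}$, the element $\theta f_i$ is a root vector because $\theta\mathfrak h=\mathfrak h$, and it lies in $\mathfrak n$ because $\theta=-1$ on $\mathfrak a$. So either $\theta f_i\in\mathfrak u_i$, or $i\in I_s$ and $\theta f_i=ce_i$. In the latter case $(z_i,z_i)=2c(e_i,f_i)=c(h_i,h_i)$, so the normalization gives $c=1$.

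Put $w_i=f_i^{n_i+1}w_\lambda$.

**Lemma 1.2.** *For each $i\in I$ the line $\mathbb Cw_i$ is $\mathfrak b$-stable, and $q_{\lambda,i}(z_i)\,w_\lambda=w_i$.*

**Proof.** Let $S\subset W_\lambda$ be the subspace with basis $f_i^jw_\lambda$, $j\ge0$. Let $S'$ and $S''$ be the spans of the basis vectors with $j>n_i$ and $j\le n_i$ respectively.

A positive root $\varphi\ne\alpha_i$ involves some other simple root, so $\lambda-j\alpha_i+\varphi$ is not a weight of $W_\lambda$. Hence $\mathfrak u_iS=0$. The $\mathfrak{sl}_2$ formula
$$e_if_i^jw_\lambda=j(n_i+1-j)f_i^{j-1}w_\lambda\tag{2}$$
now shows that $\mathfrak u$ kills the weight vector $w_i$, which is the first assertion. It also shows that $S$ and $S'$ are $\mathfrak g_i$-stable, and that $S/S'$ is the irreducible $\mathfrak g_i$-module of dimension $n_i+1$.

By (1), $z_i$ acts on $S$ as $f_i+c_ie_i$. This element of $\mathfrak g_i$ is nilpotent if $c_i=0$ and conjugate to $h_i$ if $c_i=1$. Either way its characteristic polynomial on $S/S'$ is $q_{\lambda,i}$. By the Cayley–Hamilton theorem,
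$$q_{\lambda,i}(z_i)\,w_\lambda\in S'.$$
On the other hand, $q_{\lambda,i}$ is monic of degree $n_i+1$, so (2) gives
$$q_{\lambda,i}(z_i)\,w_\lambda\in w_i+S''.$$
Since $w_i\in S'$ and $S'\cap S''=0$, the second assertion follows. QED

**1.3.** The next statement is classical (see [PRV] or [H], §21.4). We include the familiar Casimir argument (compare [Ka], Chapter 10).

**Proposition 1.3.** *One has $\operatorname{Ker}p=\sum_{i\in I}U(\mathfrak g)\,w_i$.*

**Proof.** Call the right side $W'$. By $\mathfrak{sl}_2$ theory $f_i^{n_i+1}v_\lambda=0$, so $W'\subset\operatorname{Ker}p$. Put $Q=W_\lambda/W'$.

If $E\subset Q$ is a finite dimensional $\mathfrak g_i$-submodule, then so is $\mathfrak gE$. The sum of all such $E$ is therefore a $\mathfrak g$-submodule. It contains the image of $w_\lambda$, because the space $S$ above maps to $Q$ through $S/S'$. Hence $Q$ is locally finite under each $\mathfrak g_i$.

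Suppose $\operatorname{Ker}p/W'\ne0$, and take a maximal weight $\mu$ of this module. Then $\lambda-\mu$ is a nonempty sum of simple roots. A vector of weight $\mu$ in this module is killed by $\mathfrak u$, so local finiteness gives $\mu(h_i)\ge0$ for all $i$.

Let $\rho$ be half the sum of the positive roots. The Casimir element acts on that vector by $(\mu,\mu+2\rho)$, and on all of $Q$ by $(\lambda,\lambda+2\rho)$. But
$$(\lambda,\lambda+2\rho)-(\mu,\mu+2\rho)=(\lambda-\mu,\ \lambda+\mu+2\rho)>0,$$
since $\lambda+\mu+2\rho$ is strictly dominant. This is a contradiction. QED

**1.4.** We now combine the three statements.

**Theorem 1.4.** *One has $V_\lambda=U(\mathfrak k)v_\lambda$ and*
$$L_\lambda(\mathfrak k)=J_0+\sum_{i\in I}U(\mathfrak k)\,q_{\lambda,i}(z_i).\tag{3}$$
*This is the left ideal generated by $\mathcal G_\lambda$.*

**Proof.** The factorization $U(\mathfrak g)=U(\mathfrak k)U(\mathfrak b)$ gives $U(\mathfrak g)w=U(\mathfrak k)w$ whenever $\mathbb Cw$ is $\mathfrak b$-stable. Taking $w=v_\lambda$ proves the first assertion. Taking $w=w_i$, and using Proposition 1.3 and Lemma 1.2, we get
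$$\operatorname{Ker}p=\sum_iU(\mathfrak g)\,w_i=\sum_iU(\mathfrak k)\,w_i=\sum_iU(\mathfrak k)\,q_{\lambda,i}(z_i)\,w_\lambda .$$
Thus $u\in U(\mathfrak k)$ kills $v_\lambda$ if and only if there are $u_i\in U(\mathfrak k)$ such that $u-\sum_iu_i\,q_{\lambda,i}(z_i)$ kills $w_\lambda$. By Lemma 1.1 this is (3).

Finally, the $e_i$ generate the Lie algebra $\mathfrak u$, so those with $i\in I_{\mathfrak m}$ generate $\mathfrak m_+\cong\mathfrak u/\mathfrak n$. By (0.1), the left ideal $J_0$ is therefore generated by these $e_i$ and the $y_j-\lambda(y_j)$. QED

## 2. The branching law and its extension to spherical subalgebras

**2.1.** For a $\mathfrak k$-module $Z$, let $Z_\lambda$ be the space of $v\in Z$ with $xv=\lambda(x)v$ for all $x\in\mathfrak h_{\mathfrak m}+\mathfrak m_+$. When $Z$ is finite dimensional and irreducible, this is the space of highest weight vectors in the $\mathfrak m$-isotypic component of highest weight $\lambda|\mathfrak h_{\mathfrak m}$. It is written $(Z[\lambda|\mathfrak h_{\mathfrak m}])^{\mathfrak m_+}$ in [Ko].

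**Theorem 2.1.** *An irreducible $\mathfrak k$-module $Z$ has multiplicity $\dim Z^{\mathcal G_\lambda}$ in $V_\lambda$. If $Z$ is finite dimensional, then*
$$Z^{\mathcal G_\lambda}=\{v\in Z_\lambda\mid q_{\lambda,i}(z_i)\,v=0\ \text{ for all } i\in I_{\mathfrak n}\}.\tag{4}$$

**Proof.** Since $K$ is compact and connected, $V_\lambda$ is a completely reducible $\mathfrak k$-module. The multiplicity is therefore $\dim\operatorname{Hom}_{\mathfrak k}(V_\lambda,Z)$. By Theorem 1.4, evaluation at $v_\lambda$ identifies this space with $Z^{\mathcal G_\lambda}$.

The vectors killed by $J_0$ form $Z_\lambda$. If $i\in I_{\mathfrak m}$, then $\mathfrak g_i\subset\mathfrak m$, and each $v\in Z_\lambda$ satisfies $e_iv=0$ and $h_iv=n_iv$. For finite dimensional $Z$ this forces $f_i^{n_i+1}v=0$. So the relations with $i\in I_{\mathfrak m}$ hold automatically, which gives (4). QED

This completes the proof of Theorem 0.1.

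**2.2.** In this paragraph only, let $\mathfrak b=\mathfrak h+\mathfrak u$ be any Borel subalgebra, and let $\mathfrak s$ be any subalgebra with $\mathfrak s+\mathfrak b=\mathfrak g$. Every spherical subalgebra has this property for a suitable $\mathfrak b$.

For each $i$ choose $z_i\in\mathfrak s\cap(f_i+\mathfrak b)$, and write
$$z_i=f_i+b_ih_i+c_ie_i+a_i+r_i,$$
where $b_i,c_i\in\mathbb C$, $a_i\in\operatorname{Ker}\alpha_i\subset\mathfrak h$ and $r_i\in\mathfrak u_i$. Choose $d_i$ with $d_i^2=b_i^2+c_i$, and put
$$q_{\lambda,i}(t)=\prod_{j=0}^{n_i}\bigl(t-\lambda(a_i)-(n_i-2j)\,d_i\bigr).\tag{5}$$

**Theorem 2.2.** *One has $V_\lambda=U(\mathfrak s)v_\lambda$. The annihilator of $v_\lambda$ in $U(\mathfrak s)$ is the left ideal generated by the elements $x-\lambda(x)$, $x\in\mathfrak s\cap\mathfrak b$, and $q_{\lambda,i}(z_i)$, $i\in I$.*

**Proof.** Lemma 1.1 used only $\mathfrak k+\mathfrak b=\mathfrak g$, and Proposition 1.3 does not involve $\mathfrak k$.

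In the proof of Lemma 1.2, the element $z_i$ now acts on $S$ as $\lambda(a_i)+x_i$, where $x_i=f_i+b_ih_i+c_ie_i$. On $\mathbb C^2$ the eigenvalues of $x_i$ are $\pm d_i$. On $S/S'\cong\operatorname{Sym}^{n_i}\mathbb C^2$ they are therefore $(n_i-2j)d_i$ for $0\le j\le n_i$. So (5) is the characteristic polynomial of $z_i$ on $S/S'$, and the same two inclusions give $q_{\lambda,i}(z_i)w_\lambda=w_i$.

The proof of (3) now applies with $\mathfrak s$ in place of $\mathfrak k$. QED

**Remark 2.3.** By (1), the symmetric case has $a_i=0$, $b_i=0$ and $c_i\in\{0,1\}$, and then (5) reduces to (0.2). Taking $\mathfrak s$ to be the opposite nilradical and $z_i=f_i$ gives the presentation in [PRV].

## 3. The Borel–Weil theorem for the noncompact group $G$

**3.1.** Return to the notation of §§0.1–0.2. Let $\partial$ be the action of $U(\mathfrak g)$ on $C^\infty(G)$ determined by
$$(\partial(x)\phi)(g)=\frac{d}{dt}\phi(g\exp tx)\Big|_{t=0}\qquad(x\in\mathfrak g_o).$$
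Let $\mathcal H_\lambda$ be the space of left $K$-finite $\phi\in C^\infty(G)$ with $\partial(x)\phi=\lambda(x)\phi$ for all $x\in\mathfrak b$.

**Theorem 3.1.** *The solutions $\phi\in\mathcal H_\lambda$ of*
$$\partial\bigl(q_{\lambda,i}(z_i)\bigr)\phi=0\qquad(i\in I_{\mathfrak n})\tag{6}$$
*are exactly the functions $g\mapsto\eta(gv_\lambda)$ with $\eta\in V_\lambda^*$.*

**Proof.** These functions lie in $\mathcal H_\lambda$, and they satisfy (6) by Theorem 1.4.

Conversely, let $\phi\in\mathcal H_\lambda$ satisfy (6). Being left $K$-finite, $\phi|K$ is a matrix coefficient of a finite dimensional representation of $K$, so it is also right $K$-finite. All right $M$-translates of $\phi$ transform on the right by the same character of $AN$, and so are determined by their restrictions to $K$. They therefore span a finite dimensional $\mathfrak m$-module. As in Theorem 2.1, it follows that (6) holds for $i\in I_{\mathfrak m}$ as well.

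By Lemma 1.2, the $\mathfrak g$-map $W_\lambda\to C^\infty(G)$ sending $w_\lambda$ to $\phi$ kills every $w_i$. By Proposition 1.3 it descends to a $\mathfrak g$-map $T:V_\lambda\to C^\infty(G)$ with $T(v_\lambda)=\phi$.

Fix $v\in V_\lambda$ and put $F(g)=T(g^{-1}v)(g)$. For $x\in\mathfrak g_o$,
$$(\partial(x)F)(g)=-T(xg^{-1}v)(g)+\bigl(\partial(x)T(g^{-1}v)\bigr)(g)=0 .$$
Since $G$ is connected, $T(g^{-1}v)(g)=T(v)(1)$ for all $g$ and $v$. Taking $v=gv_\lambda$ gives $\phi(g)=\eta(gv_\lambda)$, where $\eta(v)=T(v)(1)$. QED

**Remark 3.2.** Apply the theorem to the highest weight $\lambda^c$ of $V_\lambda^*$. The principal series module $H(\delta,\xi)$ in Theorem 0.8 of [Ko] is by definition contained in $\mathcal H_{\lambda^c}$. The copy of $V_\lambda$ inside it consists of the matrix coefficients above. So that theorem follows.
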